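\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{teo}{Theorem}
\newtheorem{prob}{Problem}
\newtheorem{exa}{Example}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{char}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\title{Invariants of mixed representations of quivers\\ with non-symmetric bilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}

Let $K$ be an algebraically closed field. Le Bruyn and Procesi \cite{lp} found
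generators for the invariants of representations of a quiver in characteristic
zero, and Donkin \cite{don2} did so in any characteristic. Zubkov \cite{zub}
extended this to mixed representations, where dual spaces are allowed, and to
supermixed ones, where a vertex may carry a symmetric or skew-symmetric form.
Lopatin \cite{lop} added the groups $SL$ and $SO$. In all these results the
acting group is reductive. In this article we remove the symmetry assumption on
the forms. The group is then usually not reductive, and generators of a new kind
can be necessary.

We first fix the notation. Let $\{E_u\}$ be a finite family of
finite-dimensional spaces. Let $Q$ be a quiver, and attach to each vertex $i$ a
space $W_i$, which is one of the $E_u$ or $E_u^*$. The {\it mixed representation
space}
$$S=\bigoplus_a\Hom(W_{i(a)},W_{t(a)})$$
is a module over $\prod_u GL(E_u)$. Here $a$ runs over the arrows, and $i(a)$,
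$t(a)$ are the origin and the end of $a$. Let $Y(a)$ be the generic matrix of
$a$, and let $\sigma_j$ be the $j$-th coefficient of the characteristic
polynomial. By \cite[Theorem 1]{zub}, the invariants are generated by the
$\sigma_j(w)$, where $w$ is a closed path in the matrices $Y(a)$ and $Y(a)^t$.

Now give each $E_u$ one of the following structures:
\begin{enumerate}
\item an arbitrary operator $C_u\in\End E_u$, or
\item an arbitrary nondegenerate bilinear form, viewed as an isomorphism
$J_u:E_u\to E_u^*$.
\end{enumerate}
If at least one form is present, we assume that $\ch K\neq2$. Let
$G_u\subseteq GL(E_u)$ be the centralizer of $C_u$ or the isometry group of
$J_u$. Put $G=\prod_uG_u$, and let $G^\circ$ be its identity component.

\begin{prob}
Find generators of $K[S]^G$.
\end{prob}

By a {\it path} we mean a composable product of the maps $Y(a)$, $C_u$, $J_u$,
$J_u^{-1}$ and their transposes. Let $\A\subseteq K[S]^G$ be the algebra
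generated by the $\sigma_j(w)$ for all closed paths $w$.

The remaining generators depend on the {\it asymmetry}
$\theta_u=J_u^{-1}J_u^t$ of each form. Let $E_u^\lambda$ be its generalized
eigenspace for the eigenvalue $\lambda$. The nonzero spaces among
$$(\theta_u-1)^kE_u^{1}\quad(k=0,2,4,\dots),\qquad
(\theta_u+1)^kE_u^{-1}\quad(k=1,3,5,\dots)$$
will be called {\it layers}. For a set $I$ of layers, possibly belonging to
different $u$, let $L_I$ be their external direct sum. Put
$\chi_I(g)=\det(g|_{L_I})$ for $g\in G$. We shall see that $\chi_I(g)=\pm1$.

Two layers $L\subseteq E_u$ and $L'\subseteq E_{u'}$ from $I$, possibly equal,
and a path $w:E_u\to E_{u'}^*$ define an alternating form
\begin{equation}\label{form}
(x,y)\longmapsto (wx_L)(y_{L'})-(wy_L)(x_{L'})
\end{equation}
on $L_I$ with values in $K[S]$. Let $\B_I$ be the $K$-span of these forms and of
the $G$-invariant alternating forms on $L_I$ with values in $K$. Let $P_I$ be the
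$K$-span of the Pfaffians $\Pf(B)$, $B\in\B_I$, computed in any basis of $L_I$.
We put $P_\emptyset=K$, and $P_I=0$ if $\dim L_I$ is odd.

\begin{teo}
For every group $\Gamma$ with $G^\circ\subseteq\Gamma\subseteq G$, the algebra
$K[S]^\Gamma$ is finitely generated, and
$$K[S]^\Gamma=\sum_{I:\ \chi_I|_\Gamma=1}\A\,P_I .$$
Thus it is generated by the $\sigma_j$ of closed paths and by the above
Pfaffians, and no product needs more than one Pfaffian factor.
\end{teo}

If there are no forms and all $C_u$ vanish, this is \cite[Theorem 1]{zub}. For
$C_u=0$ and $J_u^t=\pm J_u$ it gives the known generators for products of $GL$,
$O$, $Sp$ and $SO$ in characteristic different from two \cite{zub,lop}, which
are used in the proof. Spaces of symmetric or skew-symmetric arrows are covered
by restriction, because they are $G$-stable direct summands of $S$.

Pfaffians can be needed even for the full isometry group.

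\begin{exa}
Let $\dim E=4$ and $J=\left(\begin{smallmatrix}R&1\\1&0\end{smallmatrix}\right)$,
where $R=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The
asymmetry is unipotent with two blocks of size two, so the only layer is $E$.
The group $G$ is connected (see 1.3). For one arrow $Y:E\to E^*$, the polynomial
$\Pf(Y-Y^t)$ is $G$-invariant. It does not belong to $\A$ (Remark 4.1).
\end{exa}

The second theorem says when this can happen. The forms $J+J^t$ on $E^1$ and
$J-J^t$ on $E^{-1}$ are nondegenerate. The Cayley transforms of $\theta$ on
$E^1$ and of $-\theta$ on $E^{-1}$ are nilpotent elements of the corresponding
orthogonal and symplectic Lie algebras. Call $J$ {\it normal} if the closures of
their orbits under $O(E^1)$ and $Sp(E^{-1})$ are normal.

\begin{teo}
If all the forms $J_u$ are normal, then $K[S]^G=\A$ for every quiver. If a form
$J$ on $E$ is not normal, then $K[S]^G\neq\A$ for some quiver with two vertices,
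which carry $(E,J)$ and a line with a nonzero form.
\end{teo}

In characteristic zero, normality can be read off from the Jordan form of
$\theta$ by \cite[Theorem 16.2]{kp2}. List in increasing order the distinct
block sizes for the eigenvalue $1$, with $0$ adjoined, and separately those for
the eigenvalue $-1$. The form fails to be normal exactly when the first list has
two neighbouring even members or the second has two neighbouring odd members.

The closest earlier results for non-reductive groups are multilinear and concern
characteristic zero. They are Vust's theorem on the centralizer of an operator
(see \cite{kp1}) and its orthogonal and symplectic version by Luo and Xiao
\cite{lx}, which assumes that the orbit closure is normal. Theorem 1 needs no
such assumption. For a quiver with $m$ loops, its multilinear part gives a
spanning set of $\End_G(E^{\otimes m})$ for the centralizer $G$ of any nilpotent
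element of an orthogonal or symplectic Lie algebra.

The proof combines the transfer method of \cite{zub} with the variety $Z$ that
Kraft and Procesi \cite{kp2} attached to a nilpotent orbit. The construction of
$Z$ and the dimension estimates in 2.1 and 2.2 are theirs. We include proofs
valid in every characteristic other than two. Good filtrations were applied to
such varieties by Donkin \cite{don1}, and in the orthogonal and symplectic cases
by Goldstein \cite{gol}; see also Xiao and Shu \cite{xs}. The difficulty is that
$Z$ can be reducible, so that invariant functions need not extend to it. The
main new step, Proposition 2.1, shows that an irreducible component of $Z$ is
normal and that its ideal has a good filtration. It rests on results about the
orthogonal nullcone from \cite{hjps,lor}. A related use of one oriented
component together with Serre's criterion occurs in \cite{kil}, for moment
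images of symmetric spaces.

Some degenerate forms are covered by Remark 4.2. We do not treat the remaining
degenerate forms, or forms in characteristic two.

\section{Preliminaries}

\subsection{Good filtrations}

We write GF for ``good filtration'', always with respect to a connected
reductive group. We use the following facts; see \cite[II.4]{jan1} for the
general theory and \cite{bru,vdk} for the restrictions in (3).
\begin{enumerate}
\item Modules with GF are closed under extensions, direct summands, tensor
products, cokernels of injections, and restriction to a direct factor of the
group.
\item A surjection whose kernel has GF is surjective on invariants.
\item The module $K[\Hom(V,W)]$ has GF for $GL(V)\times GL(W)$. If $\ch K\ne2$,
then GF is preserved by restriction from $GL(V)$ to $SO(V)$ or $Sp(V)$, and from
$SO(V\perp W)$ to $SO(V)\times SO(W)$.
\end{enumerate}
So the coordinate ring of a mixed representation space has GF for any product of
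groups $GL$, $SO$ and $Sp$. For an orthogonal or symplectic Lie algebra $\g(V)$,
the module $K[\g(V)]$ has GF, being a direct summand of $K[\End V]$.

We call an invariant closed subscheme of a mixed representation space {\it good}
if its ideal has GF. By (1), its coordinate ring then has GF, and a product of
good subschemes is good. The next lemma is a form of
\cite[Proposition 1.3b]{don1}.

\begin{lm}\label{bar}
Let $B\to R$ be an equivariant homomorphism of positively graded algebras with
GF. Suppose that $B$ is a polynomial algebra whose variables map to a regular
sequence. Then the ideal $B_+R$ has GF.
\end{lm}

Proof. We have $\mathrm{Tor}^B_i(R,K)=0$ for $i>0$. Hence the bar complex
$$\cdots\to R\otimes B_+\otimes B_+\to R\otimes B_+\to B_+R\to0$$
is exact. It is finite in each degree, and the terms $R\otimes B_+^{\otimes i}$
have GF. Apply (1) repeatedly, starting from the left.

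\begin{pr}[{\cite[Section 2.2]{don1}}]\label{donkin}
In any characteristic, the closure of a nilpotent $GL(V)$-orbit in $\End V$ is
normal and good.
\end{pr}

\begin{pr}[{\cite[Theorem 1.3]{hjps}, \cite[Section 5]{lor}}]\label{null}
Let $\ch K\ne2$ and $\dim W=n\geq2$. Let $F$ be an orthogonal space of dimension
$2n$, and fix one of the two families of Lagrangian subspaces of $F$. Let
$N\subseteq\Hom(W,F)$ be the variety of maps whose image lies in a member of
this family. Then $N$ is normal, Cohen--Macaulay, and good for
$GL(W)\times SO(F)$.
\end{pr}

The vector bundle with fibres $\Hom(W,L)$ over this family of Lagrangians $L$
maps properly and birationally onto $N$. Therefore
$\dim N=2n^2-\binom{n+1}2$. A totally isotropic subspace of dimension $n-1$ lies
in exactly one member of the family. So by Zariski's main theorem, {\it $N$ is
smooth at all maps of rank at least $n-1$}. Near an injective map, $N$ coincides
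with the smooth scheme defined by the vanishing of the pulled-back form.

\subsection{Semi-invariants of supermixed representations}

In this subsection each space carries the full group $GL$, $O$ or $Sp$. For a
set $I$ of orthogonal spaces, let $\chi_I$ be the product of their determinants.
Let $P'_I$ be the span of the Pfaffians of linear combinations of the forms
(\ref{form}) on the direct sum of these spaces. Lopatin's theorem
\cite[Theorem 1 and Lemma 1]{lop} states the following. If $O$ is replaced by
$SO$ at the spaces from $I$, then the algebra of invariants is generated by $\A$
and the $P'_{I'}$ with $I'\subseteq I$.

\begin{lm}\label{semi}
The space of semi-invariants of weight $\chi_I$ equals $\A P'_I$.
\end{lm}

Proof. We use induction on $|I|$. The case $I=\emptyset$ is contained in the
theorem just quoted. In general, that theorem shows that the space is the sum of
the spaces $\A P'_{I_1}\cdots P'_{I_m}$, where the subsets $I_j\subseteq I$ have
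symmetric difference $I$. Let $m\geq2$. If $I_1\triangle I_2\neq I$, then
$P'_{I_1}P'_{I_2}\subseteq\A P'_{I_1\triangle I_2}$ by induction. If
$I_1\triangle I_2=I$, then $I_1$ and $I_2$ are disjoint, and the same inclusion
follows from $\Pf(B_1)\Pf(B_2)=\Pf(B_1\oplus B_2)$. So $m$ can be reduced to
one. The lemma is proved.

\subsection{Reduction to nilpotent centralizers}

The following decomposition is classical; see for instance \cite{sz}. Let
$\beta(x,y)=(Jx)(y)$ be a nondegenerate form on $E$. Then
$\beta(y,x)=\beta(\theta x,y)$, so $\theta$ is an isometry, and it commutes with
all isometries. Hence the $E^\lambda$ are stable under all isometries, and
$\beta(E^\lambda,E^\mu)=0$ unless $\lambda\mu=1$. We attach to $\beta$ the
following triples $(V,D_V,e_V)$:
\begin{itemize}
\item $V=E^1$ with the form $J+J^t$, $D_V=O(V)$ and
$e_V=(1+\theta)^{-1}(1-\theta)$;
\item $V=E^{-1}$ with the form $J-J^t$, $D_V=Sp(V)$ and
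$e_V=(1-\theta)^{-1}(1+\theta)$;
\item $V=E^\lambda$ for one $\lambda$ from each pair
$\{\lambda,\lambda^{-1}\}$ with $\lambda\ne\pm1$, $D_V=GL(V)$ and
$e_V=\theta-\lambda$. Here $\beta$ identifies $E^{1/\lambda}$ with $V^*$.
\end{itemize}
To an operator $C$ we attach its generalized eigenspaces $V$, with $D_V=GL(V)$
and $e_V=C-\lambda$.

Each $e_V$ is a nilpotent element of $\Lie D_V$. Let $G_V$ be its centralizer in
$D_V$. Then $G=\prod_VG_V$ is the centralizer of $e=(e_V)$ in $D=\prod_VD_V$.
The orbit map of $e$ is separable. Indeed, the centralizers in the group and in
the Lie algebra have the same dimension; for $O$ and $Sp$ this follows from the
Cayley transform. The layers are the nonzero spaces $e^kV$, with $k$ even for
orthogonal $V$ and $k$ odd for symplectic $V$.

Let $r_i$ be the number of Jordan blocks of $e_V$ of size $i$. If $D_V=GL(V)$,
then $G_V$ is connected. Otherwise $G_V$ is a semidirect product of a connected
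unipotent group and a product of groups $O(r_i)$ and $Sp(r_i)$
\cite[Section 3]{jan2}. The factor $O(r_i)$ occurs for odd $i$ if $V$ is
orthogonal, and for even $i$ if $V$ is symplectic. The determinant on a layer
$e^kV$ is the product of the determinants of the $O(r_i)$ with $i>k$. Therefore
$G/G^\circ$ is a $2$-group and
\begin{equation}\label{conn}
G^\circ=\{g\in G\mid\det(g|_L)=1\mbox{ for all layers }L\}.
\end{equation}

Cutting the $Y(a)$ into blocks makes $S$ a representation space for $D$ of the
kind considered in 1.2. The projections onto the generalized eigenspaces, the
operators $e_V$, and the above forms and identifications are linear combinations
of paths. Conversely, the blocks of $C_u$ and $J_u^{\pm1}$ are polynomials in
the $e_V$, composed with $D$-equivariant maps. By Amitsur's formula \cite{am},
$\sigma_j$ of a linear combination of matrices is a polynomial in the $\sigma_i$
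of their products. This gives the following.

\begin{lm}\label{blocks}
The algebra $\A$ contains $\sigma_j(w)$ for every closed path $w$ in the blocks
of the $Y(a)$, the $e_V$, the forms of the spaces $V$ and their inverses, and
the transposes of these maps. Every element of $\A$ has the form
$F(\,\cdot\,,e)$ with $F\in K[S\times\Lie D]^D$.
\end{lm}

\section{Auxiliary results on the Kraft--Procesi variety}

In this section $\ch K\neq2$. Each space $V$ has a nondegenerate symmetric or
skew-symmetric form $\la\ ,\ \ra$, and $\g(V)$ is the Lie algebra of its
isometry group. Adjoints are defined by $\la Xx,y\ra=\la x,X^*y\ra$.

\subsection{One arrow}

Let $V$ and $W$ have opposite types, and let $X\in\Hom(V,W)$. Then $X^{**}=-X$,
and $\mu(X)=(X^*X,XX^*)$ lies in $\g(V)\oplus\g(W)$. The pairing
$(U,U')=\tr(U^*U')$ is a symplectic form on $\Hom(V,W)$. For $\xi\in\g(V)$ and
$\eta\in\g(W)$, the derivative of $\tr(\eta XX^*)-\tr(\xi X^*X)$ in the
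direction $U$ equals
\begin{equation}\label{der}
2\,(U,\ \eta X-X\xi).
\end{equation}
The trace forms on $\g(V)$ and $\g(W)$ are nondegenerate. So $X\mapsto XX^*$ is
smooth at $X$ if no nonzero $\eta\in\g(W)$ satisfies $\eta X=0$. An orthogonal
Lie algebra has no elements of rank one, and we obtain the following.

\begin{lm}\label{smooth}
The map $X\mapsto XX^*$ is smooth at $X$ if $X$ is surjective, and also if $W$
is orthogonal and $\im X$ is a hyperplane.
\end{lm}

Put $T=\ker X^*=(\im X)^\perp$. The rank of $X^*X$ is the rank of the form on
$\im X$. Hence
\begin{equation}\label{rank}
\dim W-\rk X^*X=\dim T+\dim(T\cap T^\perp).
\end{equation}
If $T$ is nondegenerate, then $\ker X=\ker X^*X$.

\begin{lm}\label{orbit}
The product of the two isometry groups has finitely many orbits of maps $X$ with
$X^*X$ nilpotent. Let $\Omega$ be the orbit of such an $X$, and let $\OO'$ and
$\OO''$ be the orbits of $X^*X$ and $XX^*$. Then
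$$2\dim\Omega\leq\dim\OO'+\dim\OO''+\dim V\dim W .$$
If equality holds, then $\ker X$ or $\ker X^*$ is totally isotropic.
\end{lm}

Proof. We use Richardson's argument \cite{ri}. The nilpotent representations
$(X,X')$ of the cyclic quiver $V\rightleftarrows W$ form finitely many orbits of
$GL(V)\times GL(W)$, and the orbit maps are separable. The pairs $(X,X^*)$ are
the fixed points of the involution $(X,X')\mapsto(-X'^*,X^*)$, which is
compatible with the involution $g\mapsto(g^*)^{-1}$ of the group. Since
$\ch K\ne2$, the fixed part of the tangent space to the orbit of $(X,X^*)$ is
$$\mathcal T=\{\eta X-X\xi\mid\xi\in\g(V),\ \eta\in\g(W)\}.$$
This space is tangent to $\Omega$. So $\Omega$ is open in the fixed locus of the
larger orbit, and $\dim\Omega=\dim\mathcal T$. Finiteness follows.

By (\ref{der}) we have $\ker d\mu=\mathcal T^\perp$. Hence
$$\dim\OO'+\dim\OO''\geq\dim d\mu(\mathcal T)
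\geq\dim\mathcal T-\dim\mathcal T^\perp=2\dim\Omega-\dim V\dim W .$$
Equality forces $\mathcal T^\perp\subseteq\mathcal T$, so that
$\mathcal T^\perp$ is totally isotropic. For $x\in\ker X$ and $y\in\ker X^*$,
the map $\la x,\cdot\,\ra y$ belongs to $\ker d\mu$. The pairing of two such
maps is $\pm\la x,x'\ra\la y,y'\ra$. This proves the last assertion.

\subsection{The variety $Z$}

Let $e\in\g(V)$ be nilpotent. Put $V_k=e^kV$ and $n_k=\dim V_k$. Then
$r_k=n_{k-1}-2n_k+n_{k+1}\geq0$ is the number of Jordan blocks of size $k$. The
rule
$$\la e^kx,e^ky\ra_k=\la x,e^ky\ra$$
defines a nondegenerate form on $V_k$, and the types of these forms alternate.
Let $D_k$ be the isometry group of $V_k$, and let $\OO$ be the $D_0$-orbit of
$e$. Put
$$\g_k=\g(V_k),\quad H=\prod_{k\geq1}D_k,\quad
M=\bigoplus_{k\geq1}\Hom(V_{k-1},V_k),\quad d=\dim M-\dim H .$$
Let $Z\subseteq M$ be the subscheme of sequences $(X_k)$ defined by the equations
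\begin{equation}\label{eq}
X_kX_k^*=X_{k+1}^*X_{k+1}\quad\mbox{in }\g_k,\qquad k\geq1 .
\end{equation}
It contains the point $z=(z_k)$ with $z_k=e|_{V_{k-1}}$, because $z_k^*$ is the
inclusion of $V_k$ in $V_{k-1}$.

For a point of $Z$ put $f_k=X_{k+1}^*X_{k+1}$ and $\Pi_k=X_k\cdots X_1$. Define
$\pi:Z\to\g_0$ by $\pi=f_0$. The equations give $f_kX_k=X_kf_{k-1}$, and then
$f_0^k=\Pi_k^*\Pi_k$. In particular $f_0$ is nilpotent, and in the same way so
is every $f_k$.

Let $Z^s\subseteq Z$ be the open set where all $X_k$ are surjective. Nilpotent
$D_0$-orbits are determined by their Jordan type, so $Z^s=\pi^{-1}(\OO)$. If
$f_0=e$, the maps $\Pi_k^*:V_k\to e^kV$ are isometries which carry the given
point to $z$. Thus $Z^s$ is one orbit of $D_0\times H$, and $H$ acts freely on
it. The stabilizer of $z$ consists of the sequences $(g|_{V_k})_{k\geq0}$ with
$g\in D_0$ centralizing $e$. The same holds in the Lie algebra, so the orbit map
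is separable.

By Lemma \ref{smooth}, the $k$-th equation is submersive in $X_k$ on $Z^s$, and
the later equations do not involve $X_k$. So $Z^s$ is smooth of dimension $d$.
Consequently
\begin{equation}\label{dimO}
\dim\OO=\dim M-2\dim H=\sum_{k\geq1}n_{k-1}n_k-\sum_{k\geq1}n_k(n_k+\epsilon_k),
\end{equation}
where $\epsilon_k=1$ for symplectic $V_k$ and $\epsilon_k=-1$ for orthogonal
$V_k$. This number is even.

Take any point of $Z$, and let $\OO_k$ be the orbit of $f_k$. Put
$$v_k=n_k-\rk f_0^k,\qquad c_k=\epsilon_k(v_k-v_{k-1}).$$
Then $v_0=0$ and $v_k\geq0$. Also $v_k=0$ for large $k$, and $v_k$ is even when
$V_k$ is symplectic. Applying (\ref{dimO}) to $e$ and to $f_0$, we get
\begin{equation}\label{codim}
\begin{split}
\dim\OO-\dim\OO_0&=\sum_{k\geq1}\bigl(v_kr_k+v_k^2-v_{k-1}v_k-\epsilon_kv_k\bigr)\\
&=\sum_{k\geq1}v_kr_k+\sum_{k\geq1}\frac{c_k(c_k-1)}2 .
\end{split}
\end{equation}
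All terms in the last line are non-negative.

\begin{lm}\label{dim}
We have $\dim(Z\setminus Z^s)\leq d-1$. At a general point of a component of
$Z\setminus Z^s$ of dimension $d-1$, the following hold.
\begin{enumerate}
\item[(a)] For each $k$, $\ker X_k$ or $\ker X_k^*$ is totally isotropic.
\item[(b)] If $V_0$ is symplectic, then $v_1\leq1$.
\item[(c)] If $V_0$ is orthogonal and $v_1\neq0$, then $v_1=2$, $r_1=0$ and
$v_2\leq2$.
\end{enumerate}
\end{lm}

Proof. We first observe that
\begin{equation}\label{obs}
\mbox{if $c_k\in\{0,1\}$ for all $k>l$, then $v_k=0$ for all $k\geq l$.}
\end{equation}
Indeed, in this range the values of $v$ at consecutive symplectic indices are
even and differ by at most one. So they are all equal, hence zero. At an
orthogonal index $k\geq l$ we then have $v_k=-c_{k+1}\leq0$.

Outside $Z^s$ some $v_k$ is nonzero. By (\ref{obs}) the even number
(\ref{codim}) is then at least two. Divide $Z$ into finitely many strata by
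fixing the orbits $\Omega_k$ of the $X_k$. A stratum is a fibre product of the
$\Omega_k$ over the $\OO_k$. By Lemma \ref{orbit} its dimension is
$$\sum_{k\geq1}(\dim\Omega_k-\dim\OO_k)\leq\frac{\dim\OO_0+\dim M}2
=d-\frac{\dim\OO-\dim\OO_0}2 .$$
This proves the first assertion. On a stratum of dimension $d-1$ outside $Z^s$,
equality holds in Lemma \ref{orbit} for every $k$, which gives (a). Moreover,
the number (\ref{codim}) equals two.

If $V_0$ is symplectic, then $c_1=-v_1$, and (b) follows. Let $V_0$ be
orthogonal and $v_1\ne0$. Then $v_1$ is even and $v_1r_1+v_1(v_1-1)/2\leq2$, so
$v_1=2$ and $r_1=0$. If $v_2\geq3$, then $c_2\leq-1$, and the terms with $c_1$
and $c_2$ already contribute at least two. Then $c_k\in\{0,1\}$ for $k>2$, which
contradicts (\ref{obs}). The lemma is proved.

\medskip
It follows that $Z$ is a complete intersection of dimension $d$ in which $Z^s$
is dense. So $Z$ is reduced, $\pi$ maps it to $\overline\OO$, and by Lemma
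\ref{bar} it is good for $D_0^\circ\times H^\circ$.

\subsection{A normal component}

Call an index $k\geq1$ {\it balanced} if $V_k$ is symplectic and nonzero and
$r_k=0$. For such $k$, the orthogonal space $V_{k-1}\perp V_{k+1}$ has dimension
$2n_k$. The $k$-th equation (\ref{eq}) says that
$$\Phi_k=(X_k^*,X_{k+1}):V_k\longrightarrow V_{k-1}\perp V_{k+1}$$
has totally isotropic image. At the point $z$ this image is Lagrangian. Let
$N_k$ be the variety of Proposition \ref{null} for the family that contains it.

Different balanced indices involve different arrows. Hence the conditions
$\Phi_k\in N_k$ define a subvariety $M^+\subseteq M$ which is the product of the
$N_k$ and a linear space. Let $Z^+$ be the subscheme of $M^+$ defined by the
equations (\ref{eq}) with unbalanced indices. It is a closed subscheme of $Z$.

\begin{pr}\label{main}
The scheme $Z^+$ is an irreducible normal variety, and it is good for
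$D_0^\circ\times H^\circ$. The orbit of $z$ under this group is the dense open
set $Z^+\cap Z^s$.
\end{pr}

Proof. By Proposition \ref{null} and 1.1(3), the variety $M^+$ is
Cohen--Macaulay and good. Its codimension in $M$ is the sum of $\dim\g_k$ over
the balanced $k$. Since $\dim Z^+\leq d$, the remaining equations form a regular
sequence on $M^+$. Thus $Z^+$ is Cohen--Macaulay of pure dimension $d$, and it
is good by Lemma \ref{bar}. On $Z^s$ all $\Phi_k$ are injective. So the scheme
$Z^+\cap Z^s$ is open and closed in $Z^s$, and it is smooth.

It is enough to prove normality. Indeed, $Z^+$ is a cone, so it is connected,
and if it is normal it is irreducible. Then $Z^+\cap Z^s$ is a connected
component of $Z^s$, that is, an orbit of $D_0^\circ\times H^\circ$.

We use induction on the nilpotency index of $e$. If $e=0$, then $Z^+$ is a
point. Otherwise let $Z_1^+$ and $Z_2^+$ be the schemes attached to the
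restrictions of $e$ to $V_1$ and $V_2$. They are normal by induction, and
$$Z^+=\begin{cases}
\Hom(V_0,V_1)\times_{\g_1}Z_1^+&\mbox{if $1$ is not balanced},\\
N_1\times_{\g_2}Z_2^+&\mbox{if $1$ is balanced}.\end{cases}$$
Here the first factor is mapped to the base by $\nu=X_1X_1^*$ in the first case
and by $\nu=X_2X_2^*$ in the second.

Let $\Delta\subseteq Z^+\setminus Z^s$ be an irreducible closed subset of
dimension $d-1$. We shall find a point of $\Delta$ at which $\nu$ is smooth.
There $Z^+$ is smooth over a normal scheme, hence normal. So $Z^+$ is regular at
the generic point of $\Delta$, and Serre's criterion finishes the proof.

The set $\Delta$ is a component of $Z\setminus Z^s$. Choose a point $x\in\Delta$
which lies on no other component of $Z\setminus Z^s$ and satisfies (a)--(c) of
Lemma \ref{dim}.

\medskip
{\it Step 1. The index $1$ is not balanced.} The codimension of $\im X_1$ is at
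most $v_1$. By (b) and (c), either $X_1$ is surjective, or $V_1$ is orthogonal
and $\im X_1$ is a hyperplane. So $\nu$ is smooth at $x$ by Lemma \ref{smooth}.

From now on the index $1$ is balanced.

\medskip
{\it Step 2. A criterion.} Let $L\supseteq\im\Phi_1$ be a Lagrangian of the
chosen family. Suppose that
\begin{equation}\label{crit}
\dim\ker X_1^*\leq1,\qquad\dim\ker X_2^*\leq1,\qquad L\cap V_2=0 .
\end{equation}
The first condition gives $\rk\Phi_1\geq n_1-1$, so $N_1$ is smooth at $\Phi_1$.
The image of the projection $L\to V_2$ is the orthogonal complement of
$L\cap V_2$, hence all of $V_2$. So the linear subspace
$\Hom(V_1,L)\subseteq N_1$ projects onto $\Hom(V_1,V_2)$. By the second
condition and Lemma \ref{smooth}, $d\nu$ is surjective on this subspace. Thus
(\ref{crit}) implies that $\nu$ is smooth at $x$.

If $v_1=0$, then $X_1^*$ is injective, $L=\im\Phi_1$ and $L\cap V_2=0$. It
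follows that $X_2$ is surjective, and (\ref{crit}) holds. By (c) we may now
assume that $v_1=2$ and $v_2\leq2$.

\medskip
{\it Step 3. The kernel of $X_1^*$ is a line.} By (\ref{rank}), the only other
possibility is that it is a nondegenerate plane. Then $\ker f_0=\ker X_1$ is
totally isotropic by (a). Hence $\ker f_0\subseteq(\ker f_0)^\perp=\im f_0$, and
$f_0$ has no Jordan blocks of size one. But the number of such blocks is
$r_1+2v_1-v_2\geq2$, a contradiction.

Write $\ker X_1^*=Kb$. Then $\im X_1=b^\perp$, and $b\in\ker f_1$ because
$f_1=X_1X_1^*$. Put $\delta=n_2-\rk f_1$. The rank of $f_0^2=X_1^*f_1X_1$ is the
rank of the form $\la\,\cdot\,,f_1\,\cdot\,\ra$ restricted to the hyperplane
$b^\perp$. Therefore
\begin{equation}\label{delta}
\delta\leq v_2\leq2,\qquad\mbox{and}\qquad
\delta<v_2\ \mbox{ if }\ \ker f_1\subseteq b^\perp .
\end{equation}

\medskip
{\it Step 4. The case $\delta\leq1$.} By (\ref{rank}), $\ker X_2^*$ is zero or a
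non-isotropic line. Every vector of $L\cap V_2$ is isotropic and orthogonal to
$\im X_2$. So $L\cap V_2=0$, and (\ref{crit}) holds.

\medskip
{\it Step 5. The case $\delta=2$.} By (\ref{delta}), $\ker f_1$ is not totally
isotropic. If $\ker X_2^*$ were a nondegenerate plane, then $\ker X_2=\ker f_1$,
which contradicts (a). So by (\ref{rank}), $\ker X_2^*$ is a line, and
$\ker X_2$ is a hyperplane in $\ker f_1$.

The alternating form on $\ker f_1$ is nonzero. Its radical has codimension at
least two, and so does not contain $\ker X_2$. Hence a general vector
$b'\in\ker f_1$ satisfies
\begin{equation}\label{gen}
X_2b'\neq0,\qquad\la b',\ker X_2\ra\neq0 .
\end{equation}

The group $\{h\in GL(V_1)\mid f_1h=f_1\}$ is open in an affine space, so it is
irreducible. It acts transitively on the nonzero vectors of $\ker f_1$, and its
elements satisfy $h^*f_1h=f_1$. Replace $X_1$ by $h^*X_1$ and keep the other
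maps. This gives an irreducible family of points of $Z\setminus Z^s$ through
$x$. By the choice of $x$, the family lies in $\Delta$. Along it the vector $b$
is replaced by $h^{-1}b$. So we can move to a point of $\Delta$ at which $b$
itself satisfies (\ref{gen}).

At this point $\Phi_1$ is injective, so $N_1$ is locally defined by the first
equation (\ref{eq}). It therefore suffices to show that
$$(X_1,X_2)\longmapsto(X_1X_1^*-X_2^*X_2,\ X_2X_2^*)\in\g_1\oplus\g_2$$
is submersive. By (\ref{der}), a pair $(\xi_1,\xi_2)$ orthogonal to the image of
the differential satisfies
$$\xi_1X_1=0,\qquad\xi_2X_2=X_2\xi_1 .$$
The first relation gives $\xi_1=t\la b,\cdot\,\ra b$ with $t\in K$. Applying the
second to $\ker X_2$ and using (\ref{gen}), we get $t=0$. Then $\xi_2$ vanishes
on the hyperplane $\im X_2$ of the orthogonal space $V_2$, so $\xi_2=0$. This
completes the proof.

\section{Proof of Theorem 1}

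We extend a $G^\circ$-invariant to $S\times Z^+$, lift it to the representation
space of a larger quiver, and specialize the generators of Lemma \ref{semi}.

\subsection{Extension and lifting}

Take the triples $(V,D_V,e_V)$ from 1.3. For orthogonal or symplectic $V$,
Section 2 provides $H$, $M$, $Z$, $Z^s$, $Z^+$, $\OO$, $\pi$ and $z$. If
$D_V=GL(V)$, let $\OO$ be the orbit of $e_V$ and put
$$H=1,\quad M=\End V,\quad Z=Z^+=\overline\OO,\quad Z^s=\OO,\quad
\pi=\mathrm{id},\quad z=e_V .$$
From now on these letters denote the products over all $V$. Put
$\widehat D=D\times H$, where $H$ acts trivially on $S$.

By Propositions \ref{donkin} and \ref{main}, $Z^+$ is normal and good for
$\widehat D^\circ$, and $Z^+\cap Z^s=\widehat D^\circ z$ is dense in it. The
stabilizer of $z$ in $\widehat D$ projects isomorphically onto $G$. The nonzero
orthogonal spaces among the $V_k$ are exactly the layers. So by (\ref{conn}) the
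stabilizer of $z$ in $\widehat D^\circ$ is identified with $G^\circ$.

\begin{lm}\label{ext}
Every $H^\circ$-invariant regular function $\psi$ on $Z^+\cap Z^s$ extends to
$Z^+$.
\end{lm}

Proof. Extend $\psi$ by zero to the other connected components of $Z^s$. It is a
root of the polynomial $\prod_{h\in H/H^\circ}(T-h\psi)$. The orbit maps are
separable, so the coefficients belong to $K[Z^s]^H=K[\OO]$. Nilpotent orbits are
finite in number and have even dimension. Hence $\overline\OO\setminus\OO$ has
codimension at least two, and $K[\OO]$ is integral over $K[\overline\OO]$. Thus
$\psi$ is a rational function on $Z^+$ which is integral over $K[Z^+]$. It is
regular because $Z^+$ is normal.

\begin{lm}\label{lift}
Evaluation at $z$ is a surjection
$K[S\times M]^{\widehat D^\circ}\to K[S]^{G^\circ}$.
\end{lm}

Proof. Let $f\in K[S]^{G^\circ}$. The rule $F(\gamma s,\gamma z)=f(s)$, for
$\gamma\in\widehat D^\circ$, defines an invariant function on
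$S\times\widehat D^\circ z$. It is regular because the orbit map is separable.
Its coefficients with respect to a basis of $K[S]$ are $H^\circ$-invariant. By
Lemma \ref{ext}, $F$ extends to $S\times Z^+$. This subvariety of $S\times M$ is
good, so $F$ lifts to an invariant on $S\times M$ by 1.1(2).

\medskip
Since $\widehat D^\circ$ is reductive and $\Gamma/G^\circ$ is finite, it follows
that $K[S]^\Gamma$ is finitely generated.

\subsection{Specialization of the generators}

The space $S\times M$ with the group $\widehat D$ is of the kind considered in
1.2. Its quiver has the blocks of the $Y(a)$ as arrows. In addition, it has a
loop at each $V$ with $D_V=GL(V)$, and a tail $V=V_0\to V_1\to V_2\to\cdots$ at
each of the other spaces $V$. The algebra $K[S\times M]^{\widehat D^\circ}$ is
the sum of the spaces of semi-invariants of weights $\chi_I$, where $I$ runs
over the sets of layers. These spaces are described by Lemma \ref{semi}.

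At the point $z$, the new loops and the arrows of the tails become $e$, and the
adjoints of the tail arrows become inclusions. A path inside one tail becomes a
constant $G$-equivariant map. If it goes from $V_k$ to $V_0$, this map is
$\pm e^m|_{V_k}$ for some $m\geq0$.

Consider $\sigma_j$ of a closed path. If the path lies in one tail, its value at
$z$ is a constant. Otherwise we permute the path cyclically so that it starts at
one of the spaces $V$ or $V^*$. Each excursion into a tail becomes $\pm e^m$. By
Lemma \ref{blocks}, the value lies in $\A$.

Next consider the pairing $\la wx,y\ra_l$ defined by a path $w$ from a layer
$V_k\subseteq V$ to a layer $V'_l\subseteq V'$. If $w$ lies in one tail, the
pairing becomes constant and $G$-invariant. Otherwise $w$ begins with a tail
path from $V_k$ to $V$. Up to sign, it ends with the adjoint of a tail path from
$V'_l$ to $V'$. So at $z$ the pairing equals
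$$\pm\la w'e^mx,\ e^{m'}y\ra_0,\qquad x\in V_k,\ y\in V'_l,$$
where $w':V\to V'$ is a path in the maps listed in Lemma \ref{blocks}. By 1.3,
the corresponding alternating form on $L_I$ is a linear combination of the forms
(\ref{form}). In both cases we obtain an element of $\B_I$. Hence $P'_I$ is
mapped into $P_I$.

Lemmas \ref{semi} and \ref{lift} now give
$K[S]^{G^\circ}\subseteq\sum_I\A P_I$. The forms from $\B_I$ depend
$G$-equivariantly on the point of $S$, so $G$ acts on $\A P_I$ by the character
$\chi_I$. Averaging over the $2$-group $\Gamma/G^\circ$ retains exactly the
summands with $\chi_I|_\Gamma=1$. If there are no forms, then $G$ is connected
and there are no tails or layers, so the argument is valid in characteristic two
as well. Theorem 1 is proved.

\section{Proof of Theorem 2}

Suppose that all the forms are normal. By Proposition \ref{donkin} the product
$\overline\OO$ is then normal, so $K[\OO]=K[\overline\OO]$. Hence each
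$f\in K[S]^G$ is the value at $e$ of a $D$-invariant function on
$S\times\overline\OO$. Pull this function back to $S\times Z$. Since $Z$ is
good, it lifts to a $\widehat D^\circ$-invariant on $S\times M$. Averaging over
the $2$-group $\widehat D/\widehat D^\circ$ makes the lift
$\widehat D$-invariant. Lemma \ref{semi} with $I=\emptyset$ and the computation
in 3.2 now show that $f\in\A$.

Conversely, let $J$ be a form on $E$ which is not normal. Choose $V=E^{\pm1}$ so
that the orbit $\OO$ of $e=e_V$ has a non-normal closure, and use the notation
of Section 2 for this $V$. Since $\OO$ is smooth, there is a function
$\varphi\in K[\OO]\setminus K[\overline\OO]$. We construct a polynomial $f$ on
$\End V$ such that
\begin{equation}\label{want}
f(\gamma g)=f(g)\quad(\gamma\in G_V,\ g\in\End V),\qquad
f(g)=\varphi(g^{-1}eg)\quad(g\in D_V).
\end{equation}

By Lemma \ref{ext}, $\varphi\circ\pi$ extends to $Z^+$. Since $Z^+$ is good, it
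lifts to an $H^\circ$-invariant polynomial $\tilde\varphi$ on $M$. Put
$$f_+(g)=\tilde\varphi(z_1g,z_2,z_3,\dots),\qquad g\in\End V .$$
For $\gamma\in G_V^\circ$, replacing $g$ by $\gamma g$ moves the argument by the
element $(\gamma|_{V_k})_{k\geq1}$ of $H^\circ$. So $f_+$ satisfies (\ref{want})
with $G_V^\circ$ and $D_V^\circ$ in place of $G_V$ and $D_V$.

If $V$ is orthogonal, fix $\rho\in D_V$ of determinant $-1$. Apply the same
construction to the function $\xi\mapsto\varphi(\rho^{-1}\xi\rho)$, and
substitute $g\rho^{-1}$ for $g$. This gives a $G_V^\circ$-invariant polynomial
$f_-$ with the required values on $D_V^\circ\rho$. We then replace $f_+$ by
$$\tfrac12(1+\det g)f_+(g)+\tfrac12(1-\det g)f_-(g).$$
For both types of $V$, averaging over $G_V/G_V^\circ$ now gives (\ref{want}).

Take the quiver with $n=\dim V$ arrows from a line to $E$, so that $S=E^n$. A
basis of $V$ identifies $\End V$ with the direct summand $V^n$ of $S$. The
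isometry $-1$ of the line acts on $V^n$ as $-1\in G_V$ does. So $f$, composed
with the projection onto $V^n$, belongs to $K[S]^G$. If it belonged to $\A$,
Lemma \ref{blocks} would give a $D_V$-invariant polynomial $F$ on
$\End V\times\g(V)$ with $f=F(\,\cdot\,,e)$. Then
$$\varphi(g^{-1}eg)=F(g,e)=F(1,g^{-1}eg),\qquad g\in D_V,$$
so $\varphi\in K[\overline\OO]$. This contradiction completes the proof.

\begin{rem}\rm
Example 1 can be checked directly. Suppose that $\Pf(Y-Y^t)=F(Y,e)$, where $F$
is $O(4)$-invariant. The left side is $SO(4)$-invariant, so $F(Y,\,\cdot\,)$ is
constant on the $SO(4)$-orbit of $e$. The closure of this orbit contains zero.
Hence $\Pf(Y-Y^t)=F(Y,0)$ would be $O(4)$-invariant, which it is not.
\end{rem}

\begin{rem}\rm
Theorem 1 also applies to many degenerate forms. If $\det(J+tJ^t)$ is not
identically zero, choose $t\neq\pm1$ at which it does not vanish. Then $J+tJ^t$
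is nondegenerate and has the same isometries as $J$.

Next let $J$ have a nonzero two-sided radical $R$, and let $\bar G$ be the
isometry group of $\bar E=E/R$. The isometry group of $J$ is the stabilizer of
the projection $q:E\to\bar E$ in $GL(E)\times\bar G$. The orbit of $q$ consists
of all surjections, the orbit map is separable, and the complement of the orbit
has codimension at least two. So the invariants are obtained by adding an arrow
$E\to\bar E$ to the quiver, taking invariants of $GL(E)\times\bar G$, and
specializing the new arrow to $q$.

Together these reductions cover every bilinear form which has no orthogonal
summand given by a nilpotent Jordan block of odd size at least three. We do not
know generators when such a summand is present.
\end{rem}

\begin{rem}\rm
The proof does not apply to forms in characteristic two. There the $\sigma_j$ of
closed paths do not suffice even for $Sp(4)$ and one loop $Y=(y_{ij})$. Index a
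symplectic basis by $1,2,1',2'$. Over the integers $\tr(YY^*)=2q(Y)$, and $q$
reduces to a quadratic invariant containing the monomial $y_{12}y_{1'2'}$. In
characteristic two the quadratic part of $\A$ is spanned by $\tr(Y)^2$ and
$\sigma_2(Y)$, and neither contains this monomial.
\end{rem}

\end{document}
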